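# Floquet stability of two-mode orbits in multiple-well Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the linear stability of two-mode orbits in a ring of $N_c$ weakly linked condensates, for any even $N_c$. We use the effective multimode model of Nigro, Capuzzi, Cataldo and Jezek, who computed the Floquet multipliers numerically for one four-well trap. An exact factorization of the linearized dynamics shows that the running-phase self-trapped orbits have $N_c-2$ real unstable multipliers, the largest possible number. In the discrete nonlinear Schrödinger limit this holds for every such orbit at every interaction strength. In the full model it holds under an explicit inequality, and at strong interaction we find a second critical imbalance where half of the unstable directions disappear. In the Josephson regime we give the complete stability diagram at strong interaction. Each Bloch sector has exactly one resonance window, followed by two thresholds fixed by a Lamé equation.

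## I. Introduction

Condensates can be loaded into ring-shaped lattices [2], and the Josephson and self-trapping (ST) regimes of a single junction, predicted by the two-mode (TM) model [3], have been observed [4]. In a ring with an even number of wells, the configurations of spatial period two obey the TM equations exactly. Whether these orbits can be seen depends on their response to perturbations that break the symmetry.

On the theoretical side, four-well rings were treated with multimode models in Ref. [5], and the parameters of such models were derived from Gross-Pitaevskii states in Ref. [6]. Nigro *et al.* [1] then computed the Floquet multipliers of the TM orbits for one four-well trap. They found the ST orbits to be unstable, and the Josephson orbits to be stable except in a narrow window and near the separatrix. Later work treated numerically a different family, with blocked populations [7], and the resonance web of a four-site model [8]. Stability has also been studied for stationary period-doubled states [9] and for two-frequency solutions of the trimer [10]. Lamé equations are known to govern simple periodic modes of Fermi-Pasta-Ulam chains [11], three rotors [12] and coupled pendula [13]. We know of no analytic determination of the stability of the time-dependent TM orbits, even for four wells.

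Our aim is to provide one for every even ring. The general tools are classical: monotone quadratic forms [14], the half-period factorization of reversible systems [15], Hill's equation [16] and Krein's theory of parametric resonance [17]. The new ingredients are an exact factorization valid in all Bloch sectors, a monotonicity property of the Lamé discriminant, and a proof that the resonant coupling is nonzero.

Section II sets up the model and its linearization. Section III treats the ST and Josephson regimes and applies the results to the trap of Ref. [1]. Section IV summarizes. Three appendices contain the longer proofs.

## II. The multimode model

### A. Equations of motion

Let $N_c\ge4$ be even. Site $l$ holds $N_l$ of the $N$ atoms and has phase $-\vartheta_l$. We denote by $J$ and $F$ the tunneling parameters of Ref. [1], and by $U_{\rm eff}=(1-\alpha)U$ its effective interaction. We set $n_l=N_cN_l/2N$, assume $K=2J+4F/N_c>0$, and measure time in units of $\hbar/2K$. The effective multimode equations [1,6] then read $\dot\vartheta_l=\partial H/\partial n_l$ and $\dot n_l=-\partial H/\partial\vartheta_l$, with

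$$
H=\sum_l f(n_l)-\frac12\sum_l\big[1+\beta(n_l+n_{l+1}-1)\big]\sqrt{n_ln_{l+1}}\,\cos(\vartheta_l-\vartheta_{l+1}). \tag{1}
$$

Here $f''(n)=\Lambda[1-\nu(2n-1)]$ and

$$
\Lambda=\frac{NU_{\rm eff}}{N_cK},\qquad \beta=\frac{4F}{N_cK},\qquad \nu=\frac{2\alpha}{1-\alpha}. \tag{2}
$$

We assume $|\nu|\le1$, which includes the Thomas-Fermi value $\nu=6/7$. The case $\beta=\nu=0$ is the discrete nonlinear Schrödinger (DNLS) equation.

### B. TM symmetric case

Put $n_l=(1\pm Z)/2$ on the even and odd sites, respectively, with a common phase on each sublattice and $\varphi=\vartheta_0-\vartheta_1$. We use the abbreviations

$$
s=\sqrt{1-Z^2},\qquad X=s\cos\varphi,\qquad Y=-s\sin\varphi,\qquad \kappa=\Lambda s^2+X . \tag{3}
$$

The energy $E=\Lambda Z^2/2-X$ is conserved, and

$$
\dot Z=Y,\qquad \dot\varphi=Z\kappa/s^2,\qquad \dot X=\Lambda ZY,\qquad \dot Y=-Z(1+\Lambda X). \tag{4}
$$

As in Ref. [1], orbits start at $\varphi=0$ and $Z=Z_i\in(0,1)$. Their period is $T$. For $\Lambda>2$ they are of Josephson type if $Z_i<Z_c=2\sqrt{\Lambda-1}/\Lambda$.

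For $Z_i>Z_c$ we have $1<E<\Lambda/2$. These are the running-phase ST orbits, which we call simply ST orbits. Along them $0<Z\le Z_i$ and

$$
\Lambda s^2+2X=\Lambda-2E>0 . \tag{5}
$$

It follows that $\kappa>|X|$, $\kappa>\Lambda s^2/2$ and $\dot\varphi>0$. Moreover, $Y$ vanishes only at multiples of $T/2$.

### C. Linearized dynamics

Write $(\delta n_l,\delta\vartheta_l)=e^{iql}(x_1,y_1)$ on even sites and $e^{iql}(x_2,y_2)$ on odd sites, with $q=2\pi j/N_c$. Each sum over two neighbors produces a factor $c=\cos q$. The second derivatives of Eq. (1) give

$$
\dot y=Ax+DLy,\qquad \dot x=-LDx-\tfrac12XLy, \tag{6}
$$

where

$$
L=\begin{pmatrix}1&-c\\-c&1\end{pmatrix},\qquad
D=\frac Y2\begin{pmatrix}-b_+&0\\0&b_-\end{pmatrix},\qquad
A=\begin{pmatrix}A_+&cA_0\\cA_0&A_-\end{pmatrix},
$$

$$
b_\pm=\frac1{1\pm Z}+\beta,\qquad
A_\pm=\Lambda(1\mp\nu Z)+\frac{X}{2(1\pm Z)^2}-\frac{\beta X}{1\pm Z},\qquad
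A_0=-\frac{(1+2\beta)X}{2s^2}. \tag{7}
$$

The sector $j=0$ describes perturbations that keep the symmetry. The transverse sectors $j=1,\dots,N_c/2-1$ carry four Floquet multipliers each, so at most $N_c-2$ multipliers can lie outside the unit circle.

The sign of $c$ is removed by $(x_2,y_2)\to-(x_2,y_2)$, so we take $0\le c<1$ in transverse sectors. Four wells have the single transverse sector $c=0$. Below, $\sigma_x$ and $\sigma_z$ are Pauli matrices acting on the sublattice index.

## III. The dynamics

### A. A half-period criterion

Equation (6) is invariant under $(y,x)(t)\to(y,-x)(-t)$. We use this through the following standard argument [14,15].

**Lemma 1.** *Consider a $T$-periodic linear Hamiltonian system with this symmetry and $m$ degrees of freedom. Let $\Phi_{ab}$ be the blocks of its propagator $\Phi$ from $0$ to $T/2$, in the order $(y,x)$.*

*(i) The multipliers are $e^{\pm\gamma T}$, where $\sinh^2(\gamma T/2)$ runs over the eigenvalues of $\Phi_{12}^{\mathsf T}\Phi_{21}$.*

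*(ii) Suppose that $x\cdot y$ is larger at $T/2$ than at $0$ for every nonzero solution. Then all multipliers are real and positive, and $m$ of them exceed one.*

*Proof.* With $\mathcal J={\rm diag}(1,-1)$, the monodromy matrix is $M=\mathcal J\Phi^{-1}\mathcal J\Phi$, and $M^{-1}=\mathcal JM\mathcal J$. Since $\Phi$ is symplectic, $(M+M^{-1})/2$ is block diagonal, with blocks $1+2\Phi_{12}^{\mathsf T}\Phi_{21}$ and its transpose. This gives (i).

Next, write

$$
\Phi_{12}^{\mathsf T}\Phi_{21}=(\Phi_{12}^{\mathsf T}\Phi_{22})(\Phi_{22}^{-1}\Phi_{21}), \tag{8}
$$

where both factors are symmetric. The hypothesis of (ii), applied to solutions with $y(0)=0$, shows that the first factor is positive definite, so $\Phi_{22}$ is invertible. Applied to solutions with $x(T/2)=0$, it shows that the second is positive definite. Their product therefore has positive eigenvalues. ∎

To find an increasing form, take an odd $T$-periodic function $\rho(t)$ and put $\xi=x-\rho Ly$. Then $\xi=x$ at $t=0$ and $t=T/2$. Equation (6) becomes

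$$
\dot y=A\xi+By,\qquad \dot\xi=Wy-B^{\mathsf T}\xi, \tag{9}
$$

with $B=(\rho A+D)L$ and

$$
W=\chi L-L(\rho^2A+2\rho D)L,\qquad \chi=-\dot\rho-X/2 . \tag{10}
$$

Thus $d(\xi\cdot y)/dt=\xi^{\mathsf T}A\xi+y^{\mathsf T}Wy$. Lemma 1(ii) applies whenever $A$ and $W$ are positive definite for $0<t<T/2$.

### B. Self-trapping regime

On an ST orbit we choose $\rho=Y/2\dot\varphi$. The matrix $\rho^2A+2\rho D$ then has diagonal entries $p_\pm=\rho^2(A_\pm\mp2\dot\varphi\,b_\pm)$ and off-diagonal entry $cp_0$, where $p_0=\rho^2A_0$.

For $c=1$, the time derivative of the orbit solves Eq. (6). It has $x=(Y,-Y)/2$ and $y_1-y_2=\dot\varphi$, hence $\xi=0$. Equation (9) then gives $Wy=0$, that is,

$$
\chi=p_++p_--2p_0 .
$$

This identity does not involve $c$. Inserting it in Eq. (10) yields, in every sector, the exact factorization

$$
W=(1-c^2)\begin{pmatrix}p_--2p_0&cp_0\\cp_0&p_+-2p_0\end{pmatrix}
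=(1-c^2)\rho^2\begin{pmatrix}\Pi_+&cA_0\\cA_0&\Pi_-\end{pmatrix}. \tag{11}
$$

We call the last matrix $\Pi$. Its diagonal entries are

$$
\Pi_\pm=\Lambda P_\pm+\frac{3X}{2(1\mp Z)^2}+\frac{\beta X}{1\mp Z},\qquad
P_\pm(Z)=\frac{1\pm Z}{1\mp Z}\pm(\nu+2\beta)Z . \tag{12}
$$

**Theorem 1.** *Let $N_c\ge4$ be even.*

*(a) In the DNLS case, for every $\Lambda>2$, every ST orbit has $N_c-2$ real transverse multipliers larger than one. The other transverse multipliers are their reciprocals.*

*(b) The same holds for an ST orbit with general $\beta$ and $\nu$, provided that*

$$
\Lambda(1-Z)^2\min\{P_+(Z),\,P_-(Z),\,1-|\nu|Z\}>2(1+|\beta|)\qquad\text{for }0\le Z\le Z_i . \tag{13}
$$

*(c) Suppose that $4$ divides $N_c$, $\beta\ge0$ and $\Lambda(1-|\nu|)>\beta+\frac12$. Then every nonconstant periodic TM orbit on which $0<Z<1$ has a real multiplier larger than one. This includes the self-trapped oscillations about $\varphi=\pi$.*

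*Proof.* For (b), the terms proportional to $X$ in $A$ and in $\Pi$ have absolute row sums at most $2(1+|\beta|)/(1-Z)^2$. Condition (13) thus makes both matrices positive definite, and Lemma 1 applies.

For (a), put $V={\rm diag}\big(1/(1+Z),\,1/(1-Z)\big)$. Then

$$
\Pi=\sigma_xV\sigma_x\left[\Lambda s^2+\tfrac32X-\tfrac12cX\sigma_x\right]\sigma_xV\sigma_x .
$$

The eigenvalues of the bracket are $\Lambda s^2+(3\pm c)X/2$, which are positive by Eq. (5). The matrix $A$ can be indefinite at large imbalance. Appendix A removes this obstacle by a second change of variables.

For (c), consider the sector $c=0$, where the two sublattices decouple. Place $t=0$ at a turning point of $Z$, and now take $\rho=Y/2\Lambda Z$. Equation (4) gives $\chi=1/(2\Lambda)+2\Lambda\rho^2$, so

$$
W_{11}=\frac1{2\Lambda}+\rho^2\,(2\Lambda-A_++2\Lambda Zb_+).
$$

The hypotheses imply $0<A_+<2\Lambda$ and $b_+>0$. Lemma 1 with $m=1$ completes the proof. ∎

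A condition such as (13) cannot be dropped, as the growth rates at strong interaction show.

**Theorem 2.** *Fix $\beta$ and $\nu$, and let $\Lambda\to\infty$ with $Z_i$ in a compact subset of $(0,1)$. The multipliers of sector $q$ are $e^{\gamma_\pm T}$ and $e^{-\gamma_\pm T}$, where $\gamma_\pm^2$ is real and*

$$
\gamma_\pm^2=\sin^2q\left[\frac{1-Z_i^2}{8Z_i^2}\,(1\mp\nu Z_i)\,P_\pm(Z_i)+O(\Lambda^{-1})\right], \tag{14}
$$

*uniformly in $q$.*

*Proof.* Along the orbit, $Z=Z_i+O(\Lambda^{-1})$ and $\dot\varphi=\Lambda Z_i+O(1)$. Hence $T=O(\Lambda^{-1})$ and $\Lambda\rho=Y/2Z_i+O(\Lambda^{-1})$.

Use $(y,\Lambda\xi)$ as variables, which does not change $\Phi_{12}^{\mathsf T}\Phi_{21}$. All coefficients in Eq. (9) are then bounded, and the lower-left block carries the exact factor $1-c^2=\sin^2q$. The mean of $Y^2$ over half a period is $(1-Z_i^2)/2+O(\Lambda^{-1})$. Duhamel's formula gives $\Phi_{22}=1+O(\Lambda^{-1})$ and

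$$
\Phi_{12}=\frac T2\Big[{\rm diag}(1\mp\nu Z_i)+O(\Lambda^{-1})\Big],\qquad
\Phi_{21}=\frac T2\sin^2q\Big[\frac{1-Z_i^2}{8Z_i^2}\,{\rm diag}(P_\pm)+O(\Lambda^{-1})\Big].
$$

The first factor in Eq. (8) is positive definite, so the eigenvalues of the product are real. Lemma 1(i) now gives Eq. (14). ∎

Since $P_++P_-\ge2$, at least one of the two rates is real and nonzero. Small imbalances are covered by Theorem 1(b). Therefore, given $\beta$, $\nu$ and $Z_{\max}<1$, there is a $\Lambda_0$ independent of $N_c$ with the following property: for $\Lambda>\Lambda_0$, every ST orbit with $Z_i\le Z_{\max}$ is unstable in every transverse sector.

If $\nu+2\beta>0$, then $P_-$ changes sign once, at the root $Z_s\in(0,1)$ of

$$
1-Z_s=(\nu+2\beta)\,Z_s(1+Z_s). \tag{15}
$$

For fixed $Z_i$ and large $\Lambda$, the number of unstable multipliers is $N_c-2$ below $Z_s$ and $N_c/2-1$ above it. This second critical imbalance does not exist in the DNLS equation.

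### C. Josephson regime

Put $\varepsilon=\Lambda^{-1/2}$, $Z_i=2k\varepsilon$, $Z=\varepsilon z$ and $t=\varepsilon\tau$, and rescale $x\to\varepsilon x$. The separatrix lies at $k=\sqrt{1-\varepsilon^2}$. Primes now denote $\tau$ derivatives, and $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $k$.

Up to terms $O(\varepsilon^2)$, the orbit is that of a pendulum:

$$
z=2k\,{\rm cn}\,\tau,\qquad X=w(\tau)\equiv1-2k^2{\rm sn}^2\tau,\qquad z''=-wz .
$$

We pass to the basis $(1,\pm1)/\sqrt2$, and from now on the indices $1,2$ refer to it. In this basis $L/2$ has eigenvalues $\lambda_1=\lambda=(1-c)/2$ and $\lambda_2=1-\lambda$. Equation (6) has the Hamiltonian $\frac12\sum_i(x_i^2+\lambda_iwy_i^2)+\varepsilon H_1+O(\varepsilon^2)$, where

$$
H_1=-\nu z\,x_1x_2-(1+\beta)\,z'\,(\lambda_2x_1y_2+\lambda_1x_2y_1). \tag{16}
$$

At $\varepsilon=0$ we obtain two Lamé equations of the form

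$$
y''+\lambda w\,y=0 . \tag{17}
$$

Let $\Delta_\lambda(k)$ be the trace of the monodromy matrix of Eq. (17) over the period $2\mathsf K$. The following properties are proved in Appendix B.

**Lemma 2.** *Let $0<\lambda<1$ and $0<k<1$.*

*(i) One has $\Delta_\lambda>-2$, and $\partial_k\Delta_\lambda>0$ wherever $\Delta_\lambda\le2$.*

*(ii) The function $\Delta_\lambda-2$ has exactly one zero $k_\lambda$. This zero increases strictly with $\lambda$. As $\lambda\to0$ it tends to the root $k_0\approx0.909$ of $2\mathsf E=\mathsf K$.*

*(iii) For $\lambda\le\frac12$, the function $\Delta_\lambda+\Delta_{1-\lambda}$ has exactly one zero $k_\lambda^{\rm r}$. It is simple, and $k^{\rm r}_\lambda<k_\lambda$.*

For $k<k_\lambda$ we write $\Delta_{\lambda_i}=2\cos\theta_i$ with $0<\theta_i<\pi$. We denote by $u_i$ the corresponding Bloch solutions, normalized by

$$
u_i(\tau+2\mathsf K)=e^{i\theta_i}u_i(\tau),\qquad u_i(0)>0,\qquad {\rm Im}\,\bar u_iu_i'=1 .
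$$

They satisfy $u_i(-\tau)=\bar u_i(\tau)$. The point $k_\lambda^{\rm r}$ is the sum resonance $\theta_1+\theta_2=\pi$. At that point we define

$$
\Omega=\int_{-\mathsf K}^{\mathsf K}wz\,u_1u_2\,d\tau,\qquad
C_\lambda=\frac{2|1+\beta|\,\lambda(1-\lambda)\,\Omega}{|\partial_k(\theta_1+\theta_2)|}. \tag{18}
$$

**Theorem 3.** *Fix a transverse sector, $\nu$, and $\beta\ne-1$. Then $\Omega>0$. For all sufficiently large $\Lambda$ there are numbers $k^-<k^+<k^{(1)}\le k^{(2)}$ with*

$$
k^\pm=k^{\rm r}_\lambda\pm\frac{C_\lambda}{\sqrt\Lambda}+O(\Lambda^{-1}),\qquad
k^{(1)}=k_\lambda+O(\Lambda^{-1}),\qquad k^{(2)}=k_{1-\lambda}+O(\Lambda^{-1}), \tag{19}
$$

*such that the Josephson orbits behave as follows in this sector.*

| Range of $k$ | Multipliers outside the unit circle |
|---|---|
| $0<k<k^-$ | none; all perturbations are bounded |
| $k^-<k<k^+$ | two |
| $k^+<k<k^{(1)}$ | none; all perturbations are bounded |
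| $k^{(1)}<k<k^{(2)}$ | one, real and positive |
| from $k^{(2)}$ up to the separatrix | two, real and positive |

*For $c=0$ one has $k^{(1)}=k^{(2)}$.*

The proof is given in Appendix C. In contrast with the three-rotor problem [12], there is no cascade of stable and unstable intervals accumulating at the separatrix.

### D. The four-well trap

For $N_c=4$, Theorem 3 gives exactly one window and one further threshold. This is the pattern found numerically in Ref. [1], where the window is $0.0185\lesssim Z_i\lesssim0.0195$. The theorem identifies it as the resonance $\theta_1=\theta_2=\pi/2$. To leading order, its width relative to $Z_c$ is proportional to $|1+\beta|/\sqrt\Lambda$ and independent of $\nu$.

The parameters quoted in Ref. [1] for $N=10^4$ give $\Lambda\approx7.5\times10^3$, $\beta\approx2.7$ and $\nu\approx0.78$, with $\nu+2\beta<6.3$. The hypotheses of Theorem 1(c) hold, so all ST orbits of that trap are unstable.

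For $Z\le0.12$ we have $P_->0.029$, so the left side of Eq. (13) exceeds $150$, while the right side is below $8$. Hence there are two real unstable multipliers for every initial difference $N_0-N_1$ between the critical value $116$ and $600$. Equation (15) gives $Z_s\approx0.125$, so this range is close to the asymptotically optimal one.

## IV. Summary and concluding remarks

We have extended the numerical Floquet diagram of one four-well trap to proved statements for all even rings.

In the ST regime, the factorization (11) shows that the orbits are unstable in the maximal number of directions. This holds without restriction for the DNLS equation, and under condition (13) in the effective model. At strong interaction we obtained the growth rates and a second critical imbalance $Z_s$. In the Josephson regime we classified all orbits at strong interaction, up to the separatrix.

These results concern the multimode equations rather than the Gross-Pitaevskii equation. Theorem 1 is nonperturbative. Theorems 2 and 3 are asymptotic and give no explicit lower bound on $\Lambda$, and in Theorem 3 the required $\Lambda$ may depend on the sector. Finally, instability of the symmetric orbit does not by itself imply that neighboring populations eventually cross. That nonlinear question is not settled here.

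## Appendix A: The DNLS case

For $\beta=\nu=0$ we have $A=\Lambda+\frac12XVLV$ and $D=-\frac12Y\sigma_zV$. Define

$$
h=\frac{ZY}{2\kappa},\qquad g=s^2h=Z^2\rho,\qquad R=\rho L,\qquad S=g\,VLV .
$$

On the subspace $y+Sx=0$, Eq. (6) gives $d(y+Sx)/dt=\mathcal Ax$, with

$$
\mathcal A=A+\dot S-DLS-SLD+\tfrac12XSLS .
$$

**Evaluation of $\mathcal A$.** Put $d=1-c^2$. We have $V^{-1}=1+Z\sigma_z$, $s^2V=1-Z\sigma_z$ and $\dot V=-Y\sigma_zV^2$. Direct multiplication gives

$$
s^2LVL=2L-dV^{-1},\qquad s^4LVLVL=(4-ds^2)L-2dV^{-1}.
$$

Equation (4), together with $X^2+Y^2=s^2$, gives

$$
\dot g+\tfrac12X+2ZYh+2Xh^2=\frac{s^4\omega}{2\kappa},\qquad \omega\equiv1+\Lambda X .
$$

Substitution yields

$$
\mathcal A=\Lambda+\mu\,VLV-d\,hY\Big(\sigma_z+\frac{XZ}{2\kappa}\Big)V,\qquad
\mu=\frac{s^4\omega}{2\kappa}-\frac d2Xh^2s^2 . \tag{A1}
$$

**Positivity of $\mathcal A$.** Since $hY\ge0$ and $|X|<\kappa$, the last term of $\mathcal A$ is bounded below by

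$$
-\frac{3hY}{2(1+Z)}\ge-\frac{3Y^2}{8\kappa}.
$$

Suppose first that $\omega\ge0$. Then $\mu\ge0$. This is clear for $X\le0$, and for $X>0$ it follows from $Xh^2s^2/2\le s^4/8\kappa$. As $Y^2/\kappa<2/\Lambda$, we obtain $\mathcal A\ge\Lambda-3/(4\Lambda)>0$.

Suppose next that $\omega<0$. Then $X<0$ and $\mu\ge s^4\omega/2\kappa$. Using $0\le VLV\le{\rm tr}\,VLV=2(1+Z^2)/s^4$, we find

$$
\kappa\mathcal A\ge r^2+Z^2\omega-\tfrac38Y^2,\qquad r^2\equiv\Lambda\kappa+\omega=\omega^2+\Lambda^2Y^2 .
$$

By Eq. (5), $r^2=1+\Lambda(\Lambda-2E)>1$. Hence

$$
r^2+Z^2\omega>r^2-r|\omega|\ge\tfrac12(r^2-\omega^2)=\tfrac12\Lambda^2Y^2 ,
$$

and again $\mathcal A>0$.

**The increasing form.** The product $RS=Z^2\rho^2L(VLV)$ has nonnegative eigenvalues, so $\Gamma=1+RS$ is invertible. Put $\xi=x-Ry$ and

$$
a=\Gamma^{-\mathsf T}(y+Sx)=y+\Gamma^{-\mathsf T}S\,\xi .
$$

The matrix $\Gamma^{-\mathsf T}S$ is symmetric, so the pair $(a,\xi)$ is canonical. At $\xi=0$ we have $\dot\xi=Wa$. At $a=0$ we have $\xi=\Gamma x$ and $\dot a=\Gamma^{-\mathsf T}\mathcal A\Gamma^{-1}\xi$. The mixed terms cancel in the derivative of $\xi\cdot a$, leaving

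$$
\frac{d}{dt}(\xi\cdot a)=(\Gamma^{-1}\xi)^{\mathsf T}\mathcal A\,(\Gamma^{-1}\xi)+a^{\mathsf T}Wa .
$$

This is positive definite for $0<t<T/2$. At both ends $R=S=0$, so $\xi\cdot a=x\cdot y$ there. Lemma 1 proves Theorem 1(a). ∎

## Appendix B: The Lamé discriminant

**Position in the spectrum.** Let $\mathcal Q_\lambda(y)=\int_0^{2\mathsf K}(y'^2-\lambda wy^2)\,d\tau$. The functions cn and sn are antiperiodic eigenfunctions of $-\partial_\tau^2-w$, with one zero per period and eigenvalues $0$ and $k^2$. They are therefore the lowest two. Thus

$$
\mathcal Q_\lambda=\lambda\mathcal Q_1+(1-\lambda)\int y'^2\,d\tau
$$

is positive on antiperiodic functions.

Oscillation theory [16] now gives three facts:

1. $\Delta_\lambda>-2$.
2. No nonzero real solution vanishes twice in a closed interval of length $2\mathsf K$.
3. $\Delta_\lambda\ge2$ (respectively $>2$) exactly when $\mathcal Q_\lambda$ is nonnegative (respectively positive) on periodic functions.

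**Monotonicity in $k$.** In the variable $v=\pi\tau/2\mathsf K$, Eq. (17) becomes $y_{vv}+\lambda\hat wy=0$, where $\hat w=(2\mathsf K/\pi)^2w$ has period $\pi$ for all $k$.

Let $\mathcal U(v)>0$ be the value at $v+\pi$ of the solution with data $(0,1)$ at $v$. This function is even and periodic, and first-order perturbation theory gives

$$
\partial_k\Delta_\lambda=-2\lambda\int_0^{\pi/2}\mathcal U\,\partial_k\hat w\,dv . \tag{B1}
$$

If $\Delta_\lambda\le2$, then $\mathcal U$ is proportional to the squared modulus of a Bloch solution. Hence $p=\mathcal U_v/2\mathcal U$ satisfies $p_v\ge-p^2-\lambda\hat w$ and $p(0)=0$.

The function $\ell=-\partial_v\ln{\rm cn}$ satisfies $\ell_v=\ell^2+\hat w$. Therefore $-\lambda\ell$ obeys the inequality opposite to that for $p$, and it also vanishes at $v=0$. By comparison,

$$
p\ge-\lambda\ell\qquad\text{on }[0,\pi/2). \tag{B2}
$$

The product formula for cn [18] reads, in terms of the nome $\mathsf q$,

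$$
\ell=\tan v+\sum_{m\ge1}\frac{4\sin2v}{\mathsf q^{-m}+\mathsf q^{m}+2(-1)^m\cos2v}.
$$

Each term of the sum increases with $\mathsf q$, and hence with $k$. So $\partial_k\ell$ is positive on $(0,\pi/2)$ and vanishes at both ends.

Insert $\partial_k\hat w=\partial_v\partial_k\ell-2\ell\,\partial_k\ell$ in Eq. (B1) and integrate by parts. The result is

$$
\partial_k\Delta_\lambda=4\lambda\int_0^{\pi/2}\mathcal U\,(p+\ell)\,\partial_k\ell\,dv>0,
$$

because $p+\ell\ge(1-\lambda)\ell>0$. This proves part (i) of Lemma 2.

**The limit $k\to1$.** At $k=1$, let $y_e$ be the even solution of Eq. (17), and now put $p=y_e'/y_e$. The comparison leading to Eq. (B2) gives $p\ge-\lambda\tanh\tau$, so $y_e$ has no zeros.

Since $w\to-1$ and $\lambda^2<\lambda$, the derivative $p'=-\lambda w-p^2$ is bounded below by a positive constant when $\tau$ is large and $-\lambda\le p\le0$. Thus

$$
p(\tau_0)>0,\qquad w(\tau_0)<0 \tag{B3}
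$$

for every sufficiently large $\tau_0$.

Fix such a $\tau_0$. These inequalities persist for $k$ near $1$. Because $w$ decreases on $[0,\mathsf K]$, $p$ then stays positive up to $\mathsf K$. Let $y_o$ be the odd solution, with $y_e(0)=y_o'(0)=1$. Then $\Delta_\lambda-2=4y_o(\mathsf K)\,y_e'(\mathsf K)>0$.

**The zeros.** At $k=0$ we have $\Delta_\lambda=2\cos\pi\sqrt\lambda<2$. Together with the last two steps, this proves that $k_\lambda$ exists and is unique.

Suppose that $\mathcal Q_\lambda\ge0$ on periodic functions, and let $\tilde\lambda<\lambda$. Then

$$
\mathcal Q_{\tilde\lambda}=(\tilde\lambda/\lambda)\,\mathcal Q_\lambda+(1-\tilde\lambda/\lambda)\int y'^2\,d\tau
$$

is positive, since a nonzero constant does not solve Eq. (17). So $k_\lambda$ increases strictly with $\lambda$.

We have $\int_0^{2\mathsf K}w\,d\tau=2(2\mathsf E-\mathsf K)$. For $k\le k_0$, a constant trial function shows that $\Delta_\lambda<2$. For $k>k_0$, the expansion

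$$
\Delta_\lambda=2-4\lambda\mathsf K(2\mathsf E-\mathsf K)+O(\lambda^2)
$$

shows that $\Delta_\lambda>2$ for small $\lambda$. Hence $k_\lambda\to k_0$, which proves (ii).

Finally, let $\lambda\le\frac12$. The sum $\Delta_\lambda+\Delta_{1-\lambda}$ is negative at $k=0$, because $\sqrt\lambda+\sqrt{1-\lambda}>1$. It has positive derivative on $(0,k_\lambda]$, and it is positive for $k\ge k_\lambda$. This proves (iii). ∎

## Appendix C: Linearized dynamics around Josephson orbits

After half a period, $(Z,\varphi)$ changes sign, which conjugates Eq. (6) by $\sigma_x$. Hence $M=\hat M^2$, where $\hat M=\sigma_x\Phi$ and $\sigma_x$ acts on both $x$ and $y$.

Each reciprocal pair of eigenvalues $\zeta^{\pm1}$ of $\hat M$ defines an index $\zeta+\zeta^{-1}$. The two indices are the roots of a real quadratic. For $k$ bounded away from $1$, its coefficients are analytic in $(k,\varepsilon)$ and continuous down to $k=0$. They are even in $\varepsilon$, since $\varepsilon\to-\varepsilon$ exchanges the sublattices. At $\varepsilon=0$ the indices are $\Delta_\lambda$ and $-\Delta_{1-\lambda}$.

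**Away from the resonance and the separatrix.** By Lemma 2 the indices are distinct for $k\neq k_\lambda^{\rm r}$. They therefore stay real and move by $O(\varepsilon^2)$. They leave the interval $(-2,2)$ once each, transversally, at $k^{(1)}$ and $k^{(2)}$.

While both are inside this interval, $\hat M$ has four simple eigenvalues on the unit circle, and all solutions are bounded. For $c=0$ the two decoupled sublattices are exchanged by a shift of $T/2$. They thus have the same multipliers, so $k^{(1)}=k^{(2)}$.

**Near the separatrix.** Choose $\tau_0$ satisfying Eq. (B3) for both $\lambda_1$ and $\lambda_2$. At $(k,\varepsilon)=(1,0)$, each nonzero solution of Eq. (17) obeys

$$
\big[yy'\big]_0^{\tau_0}=\int_0^{\tau_0}(y'-py)^2\,d\tau+p(\tau_0)\,y(\tau_0)^2>0 .
$$

By continuity, for all $(k,\varepsilon)$ near $(1,0)$, the form $x\cdot y$ is larger at $\tau_0$ than at $0$ for every nonzero solution, and $X(\tau_0)<0$.

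The symmetry $(y,x)(t)\to(\sigma_xy,-\sigma_xx)(T/2-t)$ gives the same increase over the last interval of length $\tau_0$ in the half period. Between these two intervals $X<0$, while $A>0$ for large $\Lambda$. There, in the original variables,

$$
\frac{d}{dt}(x\cdot y)=x^{\mathsf T}Ax-\tfrac12X\,y^{\mathsf T}Ly\ge0 .
$$

Lemma 1 gives two real multipliers larger than one, all the way to the separatrix.

**The resonance.** Put $\delta=k-k_\lambda^{\rm r}$, and let $\theta_*$ be the value of $\theta_1$ at $\delta=0$. Expand

$$
(y_i,x_i)=a_i\,(u_i,u_i')+\tilde a_i\,(\bar u_i,\bar u_i').
$$

To first order in $\varepsilon$,

$$
a_i'=\frac{i\varepsilon}{2}\frac{\partial H_1}{\partial\tilde a_i},\qquad
\tilde a_i'=-\frac{i\varepsilon}{2}\frac{\partial H_1}{\partial a_i}.
$$

At $\varepsilon=0$, $\hat M$ multiplies $a_1$ by $e^{i\theta_1}$ and $\tilde a_2$ by $e^{i(\pi-\theta_2)}$. These factors coincide at $\delta=0$ and differ from their complex conjugates. On the corresponding invariant plane, $\hat M$ is therefore

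$$
e^{i\theta_*}\left[1+i\begin{pmatrix}\theta_1-\theta_*&\varepsilon\bar I/2\\-\varepsilon I/2&\pi-\theta_2-\theta_*\end{pmatrix}\right]+O(\delta^2+\varepsilon^2).
$$

Here $I$ is the integral over one period of the coefficient of $a_1a_2$ in $H_1$, evaluated at $\delta=0$. The squared difference of the two indices is then

$$
4\sin^2\theta_*\left[(\theta_1+\theta_2-\pi)^2-\varepsilon^2|I|^2\right]+O\big((|\delta|+\varepsilon)^3\big). \tag{C1}
$$

By Lemma 2, $\partial_k(\theta_1+\theta_2)\neq0$, so this analytic function is strictly convex in $\delta$ near the origin. If $I\ne0$, it has exactly two zeros there,

$$
\delta=\pm\frac{\varepsilon|I|}{|\partial_k(\theta_1+\theta_2)|}+O(\varepsilon^2).
$$

Between them the indices are not real, and two multipliers lie outside the unit circle. Outside them the indices are real, distinct and in $(-2,2)$.

**The coupling integral.** Define, with integrals over one period,

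$$
I_0=\int zu_1'u_2'\,d\tau,\qquad I_1=\int z'u_1'u_2\,d\tau,\qquad I_2=\int z'u_1u_2'\,d\tau .
$$

At resonance the products $z'u_1u_2$, $zu_1'u_2$ and $zu_1u_2'$ have period $2\mathsf K$. Integrating their derivatives gives

$$
I_1+I_2=\Omega,\qquad I_0+I_1=\lambda_1\Omega,\qquad I_0+I_2=\lambda_2\Omega .
$$

Since $\lambda_1+\lambda_2=1$, it follows that $I_0=0$ and $I_i=\lambda_i\Omega$. Equation (16) then gives

$$
I=-\nu I_0-(1+\beta)(\lambda_2I_1+\lambda_1I_2)=-2(1+\beta)\,\lambda_1\lambda_2\,\Omega .
$$

**Positivity of $\Omega$.** By parity,

$$
\Omega=I_1+I_2=2\int_0^{\mathsf K}z'\,({\rm Re}\,u_1u_2)'\,d\tau ,
$$

and $z'<0$ on $(0,\mathsf K]$. On this interval the phase of $u_1u_2$ increases from $0$ to $(\theta_1+\theta_2)/2=\pi/2$. It is therefore enough to show that each $|u_i|$ decreases.

The function $G=(|u_i|^2)'$ vanishes at $0$ and $\mathsf K$. Between these points it satisfies

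$$
(-\partial_\tau^2-4\lambda_iw)\,G=2\lambda_iw'|u_i|^2<0 .
$$

On the same interval,

$$
(-\partial_\tau^2-4w)\,{\rm sn}\,{\rm cn}=k^2(1+2\,{\rm sn}^2)\,{\rm sn}\,{\rm cn}>0 .
$$

So $-\partial_\tau^2-4w$ is a positive operator with Dirichlet conditions on $(0,\mathsf K)$. Its convex combination with $-\partial_\tau^2$, namely $-\partial_\tau^2-4\lambda_iw$, is then positive too. The maximum principle gives $G<0$.

Thus ${\rm Re}\,u_1u_2$ decreases strictly on $(0,\mathsf K)$, and $\Omega>0$. This completes the proof of Theorem 3. ∎
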